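\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[linktocpage]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\q}{\mathscr{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\ric}{\mathsf{Ric}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\hess}{\operatorname{\mathsf{Hess}}}
\newcommand{\lb}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}

\begin{document}
\title[Einstein AH structures with self-conjugate curvature]{Einstein AH structures with self-conjugate curvature without a sign condition on the Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
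Fox extended Calabi's estimates for affine hyperspheres to Riemannian Einstein AH structures with self-conjugate curvature, under a sign condition on the Weyl tensor. It is shown that this condition can be dropped exactly when the dimension is at most four. In these dimensions a compact or complete structure which is not Weyl is exact, has negative scalar curvature, and its metric satisfies the optimal bound $\ric\leq 0$. Its universal cover is a hyperbolic affine hypersphere, a product of two such surfaces, or an explicit warped product with such a surface as fiber. In higher dimensions there are compact counterexamples. There the sign condition can be replaced by a generic algebraic condition on the cubic torsion at a single point, which is shown to force projective flatness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and overview of results}

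An AH structure $([\nabla],[h])$ consists of a projective structure and a conformal structure related as they are on a non-degenerate hypersurface of affine space. These structures, and Einstein equations for them, were introduced by D.~J.~F. Fox in \cite{Fox}. The solutions include the Einstein Weyl structures and the affine hyperspheres.

Throughout this paper a \textbf{structure} means a Riemannian signature Einstein AH structure with self-conjugate curvature on a connected manifold $M$ of dimension $n\geq3$, where either $M$ is compact or the AH structure is exact. An exact structure amounts to a Riemannian metric $h$, with Levi-Civita connection $D$, and a trace-free cubic form $K$ such that $DK$ is completely symmetric and
\begin{equation}\label{introeq}
\ric=\la h+\tau,\qquad \tau_{ij}=K_{ipq}K_j{}^{pq},
\end{equation}
for a constant $\la$. In the non-exact case a Killing field enters as well; see section \ref{triplesection}. The cubic torsion is $2K$, the structure is Weyl when $K\equiv0$, and its weighted scalar curvature $R$ has the sign of $\la$. A structure is \textbf{complete} if $M$ is compact or the metric $h$ in \eqref{introeq} is complete.

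\subsubsection{}
The main structural result of \cite{Fox}, its Theorem 6.7, concerns complete structures satisfying
\begin{equation}\label{sign}
C^{ijkl}\sW_{ijkl}\geq0,
\end{equation}
where $\sW$ is the Weyl tensor of $h$ and $C$ is a Weyl type tensor quadratic in $K$. Its principal conclusions are these. If $R>0$ or $R\equiv0$, the structure is Weyl. If $R<0$, then $h$ has non-positive scalar curvature and $\ric\leq\frac{(n-2)(n+1)}{n(n+2)}|K|^2h$. In the one remaining case $n=3$, $R$ is positive on a proper non-empty subset of $M$, and $K$ is bounded but is not shown to vanish. Fox remarks that \eqref{sign} lacks a geometric interpretation.

The first result removes \eqref{sign} in dimension four, replaces the Ricci bound by the optimal one, shows that the remaining three-dimensional case is Weyl, and determines all the structures that are not Weyl.

\begin{theorem}\label{main}
Let a complete structure of dimension $n\leq4$ not be Weyl. Then it is exact, $R<0$, and $\ric\leq0$. Moreover the universal cover of $(M,h,K)$ is one of the following.
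\begin{enumerate}
\item A complete hyperbolic affine hypersphere.
\item A product of two complete two-dimensional hyperbolic affine spheres having the same affine mean curvature.
\item A warped product $B\times\Sigma$ with $h=g_B+r^2g_\Sigma$ and $K=r^2K_\Sigma$. Here $(\Sigma,g_\Sigma,K_\Sigma)$ is a complete two-dimensional affine sphere of affine mean curvature $k<0$, $B$ is a complete surface, $r$ is not constant, and near the points where $dr\neq0$,
\begin{equation}\label{kottler}
g_B=F(r)^{-1}dr^2+F(r)\,dt^2,\qquad F(r)=k-\frac{2m}{r}-\frac{\la r^2}{3},
\end{equation}
for a constant $m\neq0$.
\end{enumerate}
Case $(3)$ does not occur if $M$ is compact.
\end{theorem}

All three cases occur. The Ricci bound is optimal because the affine hypersphere $x_0x_1\cdots x_n=1$ is flat. When $n=3$ and $R<0$ this bound is already contained in \cite[Theorem 6.9]{Fox}.

\subsubsection{}
The restriction on the dimension cannot be relaxed.

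\begin{theorem}\label{examples}
There exist the following structures.
\begin{enumerate}
\item For every $n\geq5$, compact exact structures which are not Weyl and for which $h$ has positive scalar curvature. For $n\neq6$ the constant $\la$ can be any real number, and for $n=6$ it can be $0$.
\item For every $n\geq6$, complete exact structures with $R<0$ and $|K|$ unbounded.
\item For $n=8$, a compact structure which is neither closed nor Weyl.
\item For $n=10$, a compact exact structure with $R<0$ which satisfies \eqref{sign} strictly, and for which $\ric$ has a positive eigenvalue.
\end{enumerate}
\end{theorem}

Thus Fox's theorem holds without \eqref{sign} if and only if $n\leq4$. In high dimensions the bound $\ric\leq0$ fails even in the presence of \eqref{sign}.

\subsubsection{}
Nonetheless every counterexample is algebraically special at every point. Call a trace-free cubic form $K$ on a Euclidean space $V$ \textbf{separable} if there is an orthogonal decomposition $V=E_1\oplus\dots\oplus E_s$ into $s\geq2$ non-zero $\tau$-invariant subspaces such that
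\begin{equation}\label{sep}
K(x,x,x)=\sum_a p_a(x_a)+\sum_{a\neq b}\alpha_{ab}(x_a)|x_b|^2,
\end{equation}
where $x_a$ is the component of $x$ in $E_a$, the $p_a$ are cubic, and the $\alpha_{ab}$ are linear. Call $K$ \textbf{generic} if it is not separable and $\tau$ is not a multiple of the metric. For $n\geq5$ the generic forms are open and dense among the trace-free ones (Lemma \ref{dense}).

\begin{theorem}\label{generic}
Let a structure of any dimension, not necessarily complete, have cubic torsion which is generic at one point. Then it is exact and is locally induced on an affine hypersphere, so is projectively flat. If it is complete, then $R<0$, $\ric\leq0$, and its universal cover is a complete hyperbolic affine hypersphere.
\end{theorem}

The non-generic structures of dimension at least five are not classified here. In particular it is not decided whether a complete six-dimensional structure with $R>0$ must be Weyl.

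\subsubsection{}
For affine hyperspheres the estimates are due to E. Calabi \cite{Calabi58,Calabi72}, and his theorem is used below. B. Opozda \cite{Opozda} extended them to trace-free conjugate symmetric statistical structures. She assumes bounds on all the sectional curvatures of $\nabla$, whereas \eqref{introeq} controls only its Ricci curvature. In \cite{Fox21} Fox studies the analogous equations for symmetric tensors of any rank, and obtains solutions from invariant polynomials on compact simple Lie groups. The examples of Theorem \ref{examples} rest on the same idea, applied to $SU(3)/SO(3)$; see also \cite{KO} for invariant cubic forms on symmetric spaces.

Theorems \ref{main} and \ref{generic} come from the integrability condition of the Codazzi equation. This is a linear relation between $K$ and the self-conjugate Weyl tensor. For Codazzi tensors of rank two the corresponding relation was exploited by J.-P. Bourguignon \cite{Bourguignon} and by A. Derdzi\'nski and C.-L. Shen \cite{DS}.

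The relation is derived in section \ref{prelim} and analyzed in section \ref{algebra}. In dimension four it leads to a warped product, and in section \ref{low} the maximum principle is applied to the warping function, much as for Einstein warped products (cf.\ \cite{KK}). Section \ref{high} treats higher dimensions.

\section{The Einstein equations and their integrability condition}\label{prelim}

\subsection{Preliminaries}
Vectors and covectors are identified using $h=\lb\,\cdot\,,\cdot\,\ra$. Bivectors are identified with skew endomorphisms by $(x\wedge y)z=\lb y,z\ra x-\lb x,z\ra y$. An algebraic curvature tensor $Y$ is regarded as a symmetric operator on $\Lambda^2$, and there are written $Y(x,y)=Y(x\wedge y)$ and $Y(x,y|z,w)=\lb Y(x,y)w,z\ra$. The curvature $\sR$ of $h$ is the identity for the unit sphere. A \textbf{Weyl tensor} is an algebraic curvature tensor with vanishing Ricci trace. For a symmetric endomorphism $P$ put $\widehat P(x\wedge y)=Px\wedge y+x\wedge Py$. The cyclic sum over $x,y,z$ is denoted by $\cyc$.

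A trace-free cubic form $K$ defines a commutative product $xy=K_xy$ by $\lb xy,z\ra=K(x,y,z)$. Then $\tau(x,y)=\tr K_xK_y$, and $Q(x,y)=[K_x,K_y]$ is an algebraic curvature tensor with Ricci trace $-\tau$. If $K\neq0$ is defined on a plane, then $\tau=\frac12|K|^2h$ and $x\mapsto K_x$ is an isomorphism onto the trace-free symmetric endomorphisms.

Say that $Y$ and $K$ are \textbf{compatible} if $\cyc[Y(x,y),K_z]=0$. Evaluating this symmetric endomorphism on a vector $u$ shows that compatibility is equivalent to the vanishing of either of
\begin{equation}\label{E}
\begin{split}
\E(x,y,z;u)&=\cyc\, Y(x,y|u,zu),\\
\E(x,y,z;u,v)&=\cyc\,\big(Y(x,y|u,zv)+Y(x,y|v,zu)\big).
\end{split}
\end{equation}

A cubic form is \textbf{Codazzi} if $DK$ is completely symmetric. If it is also trace-free, the Ricci identity expresses $D^pD_pK$ as a contraction of $\sR\otimes K$, and gives
\begin{equation}\label{weitz}
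\tfrac12\Delta|K|^2=|DK|^2+\q_{\sR},\qquad
\q_Y=\lb\ric(Y),\tau\ra-\sum_{i,j,k,l}Y(e_i,e_j|e_k,e_l)\,Q(e_i,e_j|e_k,e_l),
\end{equation}
for an orthonormal frame $e_i$. Directly from the definition,
\begin{equation}\label{qp}
\q_{\widehat P}=(n+2)\lb P,\tau\ra+(\tr P)|K|^2,\qquad \q_{-Q}\geq|\tau|^2.
\end{equation}
The left side of \eqref{sign} equals $4\q_{\sW}$; see \cite[section 6.6]{Fox}.

\subsection{The equations in terms of a metric}\label{triplesection}
Given a structure, let $h$ be a Gauduchon metric if $M$ is compact, and a distinguished metric if the structure is exact. Let $\ga$ be the Faraday primitive of $h$ and $2K$ the cubic torsion. By \cite[Theorem 6.4]{Fox}, $K$ is trace-free and Codazzi, $\ga$ is a Killing field, $K_\ga=0$, and
\begin{equation}\label{einstein}
\ric=\la h+\tau+(n-2)(|\ga|^2h-\ga\otimes\ga),\qquad \la+(n-4)|\ga|^2\ \text{is constant}.
\end{equation}
Conversely, any such $(h,K,\ga)$ defines an Einstein AH structure with self-conjugate curvature. The function $\la$ has the sign of $R$. The structure is exact if and only if $\ga\equiv0$, and it is called closed if $d\ga\equiv0$. Nothing more about AH structures will be needed.

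By \eqref{einstein} there is a Weyl tensor $A$ such that
\begin{equation}\label{S}
S:=\sR+Q=A+\widehat P,\qquad P=\tfrac12\big(\tfrac{\la}{n-1}+|\ga|^2\big)h-\ga\otimes\ga .
\end{equation}
It is the self-conjugate Weyl tensor of \cite{Fox}, and it vanishes if $n=3$.

\begin{lemma}\label{basic}
The tensors $A$ and $K$ are compatible, $S$ satisfies the differential Bianchi identity, and $h$, $K$, $\ga$ are real analytic in harmonic coordinates.
\end{lemma}
\begin{proof}
Regard $K$ as an endomorphism-valued one-form. The Codazzi equation says $d^DK=0$. Hence $d^DQ=d^D(K\wedge K)=0$, so $d^DS=0$. Also $d^Dd^DK=0$, which says that $\sR$ is compatible with $K$. So is $Q$, by the Jacobi identity.

Since $K_\ga=0$, both $K_u$ and $PK_u$ are symmetric. Each of the four terms of $\widehat P(x,y|u,K_uz)$ is therefore symmetric in two of $x,y,z$. Thus $\widehat P$ is compatible with $K$, and hence so is $A$.

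In harmonic coordinates consider \eqref{einstein}, the equation $D^pD_p\ga=-\ric(\ga)$, and the equation for $D^pD_pK$. They form an analytic second order system for $(h,\ga,K)$. Its linearization has block triangular principal symbol, with non-zero multiples of $|\xi|^2$ on the diagonal. So it is elliptic, and analyticity follows from \cite{Morrey}, as in \cite{DK}.
\end{proof}

\subsection{Affine hyperspheres and warped products}
A manifold of dimension $n\geq2$ with a metric and a trace-free Codazzi cubic form will be called an \textbf{affine sphere with constant $\la$} if $\sR+Q$ is the constant $\la/(n-1)$ times the identity. For $n=2$ this says that the Gau{\ss} curvature is $\la+\frac12|K|^2$. By the fundamental theorem for affine hypersurfaces \cite{NS}, the universal cover is then immersed as a locally strongly convex affine hypersphere of affine mean curvature $\la/(n-1)$. The following known results will be used.

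\begin{theorem}[Blaschke, Deicke, Calabi; see \cite{Calabi58,Calabi72}]\label{calabi}
A complete affine sphere with $K\not\equiv0$ has $\la<0$ and $\ric\leq0$.
\end{theorem}

\begin{theorem}[Cheng--Yau \cite{CY}; see {\cite[Theorem 6.6]{Fox}}]\label{cy}
On a complete Riemannian manifold with Ricci curvature bounded below, let $u\geq0$ be smooth and satisfy $\Delta u\geq au^2-bu$ for constants $a>0$ and $b\geq0$. Then $u\leq b/a$.
\end{theorem}

\begin{theorem}[Hiepko \cite{Hiepko}]\label{hiepko}
Let $TM=E_1\oplus E_2$ be an orthogonal sum of integrable distributions. Suppose the leaves of $E_2$ are totally geodesic and those of $E_1$ are totally umbilic with parallel mean curvature vector. Then $M$ is locally a warped product $(B\times\Sigma,g_B+r^2g_\Sigma)$ with $E_1=T\Sigma$ and $E_2=TB$. This holds globally if $M$ is complete and simply connected.
\end{theorem}

On a warped product put $\eta=d\log r$. If $x,y,z$ are lifts of vector fields on $\Sigma$ and $v$ is the lift of one on $B$, then $D_xv=D_vx=\eta(v)x$. Let $K$ be a cubic form annihilated by $TB$. Then
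\[
(D_xK)(v,y,z)=-\eta(v)K(x,y,z),\qquad (D_vK)(x,y,z)=\big(v-3\eta(v)\big)K(x,y,z),
\]
and the components of $DK$ with two or more arguments in $TB$ vanish. Consequently
\begin{equation}\label{warpedcodazzi}
K\ \text{is Codazzi}\iff K=r^2K_\Sigma\ \text{for a Codazzi form $K_\Sigma$ on $\Sigma$}.
\end{equation}
In this case $\tau$ is the pullback of the corresponding tensor on $\Sigma$.

\section{Weyl tensors compatible with a cubic form}\label{algebra}
In this section $V$ is a Euclidean space and $A$ is a non-zero Weyl tensor on $V$.

\subsection{Dimension four}
\begin{lemma}\label{four}
Let $\dim V=4$ and let $K\neq0$ be a trace-free cubic form compatible with $A$. Then there are $\phi\neq0$ and an orthogonal splitting into planes $V=E_1\oplus E_2$ such that
\begin{equation}\label{split}
A=2\phi\ \text{ on }\Lambda^2E_1\oplus\Lambda^2E_2,\qquad A=-\phi\ \text{ on }E_1\wedge E_2,
\end{equation}
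and $K=K_1+K_2$, where $K_a$ is a trace-free cubic form on $E_a$.
\end{lemma}
\begin{proof}
Let $(i,j,k)$ always be a cyclic permutation of $(1,2,3)$. The operator $A$ preserves $\Lambda^\pm$, and $SO(4)\to SO(\Lambda^+)\times SO(\Lambda^-)$ is onto. So, as in \cite{ST}, there is an orthonormal basis $e_0,\dots,e_3$ for which $e_0\wedge e_i\pm e_j\wedge e_k$ is an eigenvector of $A$, with eigenvalue $a_i\pm b_i$. Here $\sum a_i=\sum b_i=0$. Both triples of eigenvalues can be taken in non-increasing order. With $\delta_i=a_k-a_j$, this ordering gives
\begin{equation}\label{order}
\delta_i^2\geq(b_k-b_j)^2 .
\end{equation}

Identify $e_0,\dots,e_3$ with the standard basis of the quaternions. Left and right multiplications by the $e_i$ change the six eigenvectors only by signs. So they preserve $A$, and hence the space $\mathcal P$ of trace-free cubic forms compatible with $A$. Decomposing under the conjugations by the $e_i$ gives $\mathcal P=\mathcal P_0\oplus\dots\oplus\mathcal P_3$, where the elements of $\mathcal P_\alpha$ involve only the monomials $x_\alpha x_\beta^2$ and $\prod_{\beta\neq\alpha}x_\beta$. The left multiplications permute the $\mathcal P_\alpha$ transitively. So $\mathcal P_0$ contains a non-zero element
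\[
c_0x_0^3+3x_0(c_1x_1^2+c_2x_2^2+c_3x_3^2)+6\mu x_1x_2x_3,\qquad c_0=-c_1-c_2-c_3 .
\]
Its products are $e_0e_0=c_0e_0$, $e_0e_i=c_ie_i$, $e_ie_i=c_ie_0$, and $e_ie_j=\mu e_k$. Substitution in \eqref{E} gives
\begin{align*}
\E(e_i,e_j,e_k;e_i)&=\mu\delta_i-b_ic_i,\\
\E(e_0,e_j,e_k;e_j,e_k)&=-c_j\delta_j-c_k\delta_k-\mu b_i,\\
\E(e_0,e_j,e_k;e_0,e_i)&=b_ic_i-\mu\delta_i+(b_1c_1+b_2c_2+b_3c_3)+2b_i(c_j+c_k).
\end{align*}
All of these vanish. Summing the first two over $i$ gives $\sum b_ic_i=0=\sum c_i\delta_i$. Hence
\begin{equation}\label{three}
b_ic_i=\mu\delta_i,\qquad c_i\delta_i=\mu b_i,\qquad b_i(c_j+c_k)=0 .
\end{equation}

If no $b_i$ were zero, then \eqref{three} would force the $c_i$ and $\mu$ to vanish. So some $b_i=0$. If $b_j=-b_k\neq0$, then $\delta_i\neq0$ by \eqref{order}. Then \eqref{three} gives $\mu=c_i=0$, and next $c_j=c_k=0$, which is again impossible. Thus $b_1=b_2=b_3=0$.

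As $A\neq0$ and $\sum\delta_i=0$, at most one $\delta_i$ vanishes. By \eqref{three}, $\mu=0$, exactly one $\delta_i$ vanishes, and for that index $c_j=c_k=0$. So \eqref{split} holds with $E_1$ spanned by $e_0,e_i$ and $E_2$ spanned by $e_j,e_k$, and $\mathcal P_0$ is spanned by $x_0^3-3x_0x_i^2$. The left multiplications preserve or interchange $E_1$ and $E_2$, so every element of $\mathcal P$ has the stated form.
\end{proof}

\subsection{Arbitrary dimension}
The purpose of this section is to prove the following.

\begin{theorem}\label{algthm}
No generic trace-free cubic form is compatible with a non-zero Weyl tensor.
\end{theorem}

\subsubsection{}
Call a symmetric endomorphism $P$ \textbf{compatible} with $A$ if $\cyc A(x,y|Pz,w)=0$ for all $x,y,z,w$.

\begin{lemma}\label{key}
If a trace-free cubic form $K$ is compatible with $A$, then so is its trace form $\tau$.
\end{lemma}
\begin{proof}
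Taking the trace of $\cyc[A(x,y),K_z]K_w=0$ gives $\cyc\lb A(x,y),Q(z,w)\ra=0$. A tensor which is skew in each of two pairs of arguments and satisfies the algebraic Bianchi identity is symmetric in the pairs. So also $\cyc\lb Q(x,y),A(z,w)\ra=0$.

In an orthonormal basis let $A_{ab}=A(\,\cdot\,,\cdot\,|e_a,e_b)$, define $Q_{ab}$ likewise, and let $\iota_a$ be interior multiplication by $e_a$. The Bianchi identity for $Q$ reads $\iota_aQ_{cb}-\iota_cQ_{ab}=-\iota_bQ_{ac}$. By the previous paragraph,
\[
\sum_{a,c}A_{ac}\wedge\iota_aQ_{cb}=-\tfrac12\sum_{a,c}A_{ac}\wedge\iota_bQ_{ac}=0,
\]
and the same holds with $A$ and $Q$ interchanged.

Compatibility says that, as matrices of forms, $A$ commutes with $K$. So it commutes with $Q=K\wedge K$, that is, $\sum_cA_{ac}\wedge Q_{cb}=\sum_cQ_{ac}\wedge A_{cb}$. Apply $\iota_a$ and sum over $a$. Since $\sum_a\iota_aA_{ac}=0$ and $\sum_a\iota_aQ_{ac}=-\tau(\,\cdot\,,e_c)$, there remains $\sum_c\tau(\,\cdot\,,e_c)\wedge A_{cb}=0$. This is the claim.
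\end{proof}

\subsubsection{}
Call an orthogonal decomposition $V=\bigoplus V_a$ \textbf{adapted} if $A$ preserves every $V_a\wedge V_b$, including those with $a=b$. The theorem of Derdzi\'nski and Shen \cite{DS}, in the purely algebraic form proved in \cite{MM}, states that the eigenspaces of a compatible symmetric endomorphism form an adapted decomposition.

Fix an adapted decomposition. For $v,w\in V_c$ define an endomorphism $J(v,w)$ of $V_c^\perp$ by
\[
\lb J(v,w)x,y\ra=A(x,v|y,w).
\]
It preserves each $V_b$ with $b\neq c$. Since $A(x,y|v,w)=0$, the Bianchi identity shows that it is self-adjoint and is symmetric in $v,w$.

Let $P$ be symmetric and preserve each summand. If each of $x,y,z,w$ lies in a summand, then $A(x,y|Pz,w)$ vanishes unless all four lie in the same summand or two lie in each of two summands. These two possibilities show that $P$ is compatible with $A$ if and only if, for each $b$, its restriction to $V_b$ satisfies:
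\begin{itemize}
\item[($\alpha$)] $\cyc A(x,y|Pz,w)=0$ for all $x,y,z,w\in V_b$;
\item[($\beta$)] $P$ commutes on $V_b$ with $J(v,w)$ for all $v,w\in V_c$ and all $c\neq b$.
\end{itemize}

From now on suppose that the decomposition has no proper adapted refinement. Then
\begin{equation}\label{maximal}
\text{a symmetric endomorphism of $V_b$ satisfying ($\alpha$) and ($\beta$) is scalar.}
\end{equation}
Otherwise, extending it by distinct large scalars on the other summands would give a compatible endomorphism whose eigenspaces properly refine the decomposition.

\begin{lemma}\label{commute}
Let $K$ be compatible with $A$ and let $u\in V_a$.
\begin{enumerate}
\item For $v,w\in V_c$, the compression of $K_u$ to $(V_a+V_c)^\perp$ commutes with $J(v,w)$.
\item For $b\neq a$, the compression of $K_u$ to $V_b$ is scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,y\perp V_a+V_c$. If $c\neq a$, only two terms of $\E(x,y,w;u,v)$ survive, and they give
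\[
\lb J(v,w)x,K_uy\ra-\lb J(v,w)y,K_ux\ra=0 .
\]
If $c=a$, then $\E(x,y,w;u)=0$ gives this for $v=u$. The left side is then symmetric in $(v,w)$ and skew in $(u,v)$, so it vanishes. This proves (1).

In particular the compression in (2) satisfies ($\beta$). It satisfies ($\alpha$) because $\E(x,y,z;u,v)=\cyc A(x,y|v,K_uz)$ for $x,y,z,v\in V_b$. Now apply \eqref{maximal}.
\end{proof}

Write $a\sim b$ if $a=b$, or if $V_a$ and $V_b$ are lines on which $J(v,w)$ acts by the same scalar whenever $v,w\in V_c$ and $c\neq a,b$. This is an equivalence relation, because if $a\sim b\sim c$ are distinct, then $A$ has the same eigenvalue on $V_a\wedge V_b$, $V_a\wedge V_c$, and $V_b\wedge V_c$.

\begin{lemma}\label{trilinear}
Let $K$ be trace-free and compatible with $A$. If $a,b,c$ are distinct and $K(V_a,V_b,V_c)\neq0$, then $a\sim b\sim c$.
\end{lemma}
\begin{proof}
Label the three summands $V_1,V_2,V_3$. By Lemma \ref{commute}(1) it suffices to show that they are lines. Each statement below holds also after permuting the three labels.

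Changing the sign of one summand preserves $A$. Hence the part $T$ of $K$ which is trilinear in $V_1,V_2,V_3$ is compatible with $A$. It is trace-free, and its trace form preserves each summand. By Lemma \ref{key} and \eqref{maximal}, this trace form is a positive scalar on each of $V_1,V_2,V_3$. For $x\in V_1$ define $T_x:V_3\to V_2$ by $\lb T_xv,z\ra=T(x,z,v)$. It follows that:
\begin{itemize}
\item $T_x\neq0$ for $x\neq0$;
\item $\sum_iT_{e_i}T_{e_i}^t$ is a positive scalar, for $e_i$ an orthonormal basis of $V_1$;
\item the $V_1$-components of the products $zv$, with $z\in V_2$ and $v\in V_3$, span $V_1$.
\end{itemize}

For $x,y,u\in V_1$, $z\in V_2$, and $v\in V_3$, the equation $\E(x,y,z;u,v)=0$ is
\begin{equation}\label{t2}
A(x,y|u,zv)=T(y,J(x,u)z,v)-T(x,J(y,u)z,v).
\end{equation}
Suppose a symmetric endomorphism $P$ of $V_1$ satisfies ($\beta$). Then $J(x,Pu)$ is symmetric in $x,u$. Replacing $u$ by $Pu$ in \eqref{t2} and alternating over $x,y,u$ gives ($\alpha$). Therefore
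\begin{equation}\label{betaonly}
\text{a symmetric endomorphism of $V_1$, $V_2$, or $V_3$ satisfying ($\beta$) is scalar.}
\end{equation}

Let $\mathcal A$ be the algebra of endomorphisms of $V_2$ generated by the $T_xT_y^t$. It contains the identity and is closed under transposition. Let $J=J(v,w)$ with $v,w\in V_c$ and $c\neq2$. If $c\neq3$, Lemma \ref{commute}(1) gives $JT_x=T_xJ$, so $J|_{V_2}$ commutes with $\mathcal A$. If $c\neq1$, it gives $JT_x=T_{Jx}$, so $J|_{V_2}$ is a multiple of $\sum_iT_{Je_i}T_{e_i}^t$ and lies in $\mathcal A$.

Every symmetric central element of $\mathcal A$ thus satisfies ($\beta$), and is scalar by \eqref{betaonly}. Hence $\mathcal A$ is simple, and $J|_{V_2}$ is scalar when $c\notin\{1,2,3\}$.

Let $W\subset V_2$ be an irreducible $\mathcal A$-submodule. It is faithful because $\mathcal A$ is simple. For $x,u\in V_1$ the compression of $J(x,u)$ to $W$ is symmetric and commutes with $\mathcal A$, so it is a scalar $\chi(x,u)$. Equation \eqref{t2} can be written
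\[
T_{A(x,y)u}=J(y,u)T_x-J(x,u)T_y .
\]
Put $\xi=A(x,y)u-\chi(y,u)x+\chi(x,u)y$. Multiplying the last equation on the right by $T_\xi^t$ and compressing to $W$ shows that $T_\xi T_\xi^t$ annihilates $W$. Hence $\xi=0$.

Suppose $\dim V_1\geq2$. Since $A(x,y)$ is skew, $\xi=0$ forces $\chi=\kappa h$, and $A$ acts on $\Lambda^2V_1$ as the scalar $\kappa$. In particular $\kappa$ does not depend on $W$. Every eigenspace of $J(x,u)|_{V_2}$ contains an irreducible submodule, so $J(x,u)|_{V_2}=\kappa\lb x,u\ra$. Equivalently, $J(z,z')|_{V_1}=\kappa\lb z,z'\ra$ for $z,z'\in V_2$. The same holds for $z,z'\in V_3$, and it was seen above that the remaining operators $J(v,w)$ are scalar on $V_1$. Then every symmetric endomorphism of $V_1$ satisfies ($\beta$), contrary to \eqref{betaonly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algthm}]
Let $K$ be trace-free and compatible with $A$, and suppose $\tau$ is not scalar. By Lemma \ref{key} the eigenspaces of $\tau$ form an adapted decomposition. Refine it to an adapted decomposition $\bigoplus V_a$ having no proper adapted refinement. Let $E_1,\dots,E_s$ be the sums of the $V_a$ over the classes of $\sim$. They are $\tau$-invariant. If $s=1$, then $A$ is scalar on $\Lambda^2V$, which is impossible for a non-zero Weyl tensor. So $s\geq2$.

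By Lemma \ref{trilinear}, $K(E_i,E_j,E_k)=0$ for distinct $i,j,k$. To obtain \eqref{sep} it remains to show that, for $u\in V_a$ orthogonal to $E_j$, the compression of $K_u$ to $E_j$ is scalar. If $E_j$ is a single summand, this is Lemma \ref{commute}(2). Otherwise $E_j$ is a sum of equivalent lines, and every $g\in O(E_j)$ preserves $A$. Lemma \ref{trilinear}, applied to each $g\cdot K$, shows that the compression is diagonal in every orthonormal basis of $E_j$. So it is scalar, and $K$ is separable.
\end{proof}

\section{Structures in dimensions three and four}\label{low}

\subsection{The non-exact case}
\begin{lemma}\label{nonexact}
Let $M$ be compact with $n\leq4$, and suppose $\ga\not\equiv0$ and $K\not\equiv0$. Then $\la$ is a non-negative constant, $\ga$ is parallel if $\la=0$, and $\q_A$ is negative somewhere. In particular $A\not\equiv0$ and $n=4$.
\end{lemma}
\begin{proof}
If $n=4$, then $\la$ is constant by \eqref{einstein}. Let $n=3$. From $K_\ga=0$ and the Codazzi equation,
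\[
K(D_\ga\ga,y,z)=-(D_\ga K)(\ga,y,z)=-(D_yK)(\ga,\ga,z)=0 .
\]
Where $K\neq0$, the kernel of $x\mapsto K_x$ has dimension at most one, and it contains the orthogonal vectors $\ga$ and $D_\ga\ga$. So $d|\ga|^2=-2D_\ga\ga=0$ there. This set is dense by analyticity, so $|\ga|$ and $\la$ are constant.

In both cases Bochner's identity for Killing fields gives $\int|D\ga|^2=\int\ric(\ga,\ga)=\la\int|\ga|^2$. This proves the claims about $\la$ and $\ga$. By \eqref{weitz}, \eqref{qp}, and \eqref{S},
\[
\tfrac12\Delta|K|^2\geq\q_A+\big(\tfrac{n+1}{n-1}\la+n|\ga|^2\big)|K|^2+|\tau|^2 .
\]
Integration gives $\int\q_A<0$.
\end{proof}

\subsection{Local structure in dimension four}
Let $n=4$, $A\not\equiv0$, and $K\not\equiv0$, and write $\ell=\la/3$. By analyticity, $\Omega=\{A\neq0\}$ and $\{K\neq0\}$ are open and dense. By Lemma \ref{four} and continuity, $A$ has the form \eqref{split} throughout $\Omega$, and $K=K_1+K_2$ there.

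The tensor $A$ determines $\phi$ and the unordered pair $\{E_1,E_2\}$, so these vary analytically on $\Omega$, and $|\phi|$ is a constant multiple of $|A|$. The operator $Q$ equals $-\frac12|K_a|^2$ on $\Lambda^2E_a$ and vanishes on $E_1\wedge E_2$. Therefore
\begin{equation}\label{qa}
\q_A=4\phi|K|^2 .
\end{equation}

\begin{lemma}\label{local}
Every point of $\Omega$ has a neighborhood of the form $(B\times\Sigma,g_B+r^2g_\Sigma)$ on which, after suitable labeling, $E_1=T\Sigma$ and the following hold.
\begin{enumerate}
\item $K_1=r^2K_\Sigma\not\equiv0$, where $(\Sigma,g_\Sigma,K_\Sigma)$ is an affine sphere with some constant $k$.
\item $\phi$ is a function on $B$, and with $\eta=d\log r$,
\begin{equation}\label{warp}
kr^{-2}=\ell+2\phi+|\ga|^2+|\eta|^2,\qquad \Delta\log r=kr^{-2}-\la-2|\ga|^2 .
\end{equation}
\item If $K_2\not\equiv0$, then $\ga\equiv0$ and $r$ is constant.
\item If $\ga\equiv0$, then $r^3\phi$ is a constant $m\neq0$. If moreover $r$ is constant, then $\phi=\ell$ and the neighborhood is a product of two affine spheres with constant $\la$. Otherwise \eqref{kottler} holds.
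\end{enumerate}
\end{lemma}
\begin{proof}
Work on a connected neighborhood on which the splitting is defined, labeled so that $K_1\not\equiv0$. Then $K_1\neq0$ on a dense set, so $\ga\in E_2$. Let $x,y,z$ be sections of $E_1$ and $v,v',w$ sections of $E_2$. By \eqref{S} and \eqref{split},
\[
S(x,y)=\sigma\,x\wedge y,\qquad S(x,v)=x\wedge Nv,\qquad S(v,w)=\sigma'\,v\wedge w,
\]
where
\[
\sigma=\ell+2\phi+|\ga|^2,\qquad N=\ell-\phi+|\ga|^2-\ga\otimes\ga,\qquad\sigma'=\ell+2\phi .
\]

First it is shown that $E_1$ is integrable. Differentiating $S(x,y|v',w)=0$ and $S(y,v|v',w)=0$ gives
\[
(D_vS)(x,y|v',w)=0,\qquad (D_xS)(y,v|v',w)=\big\lb (D_xy)^{E_2}\wedge(N-\sigma')v,\,v'\wedge w\big\ra .
\]
The differential Bianchi identity for $S$ therefore gives $[x,y]^{E_2}\wedge(N-\sigma')v=0$ for all $v$. The eigenvalues of $N-\sigma'$ are $-3\phi$ and $|\ga|^2-3\phi$.

Suppose $3\phi=|\ga|^2$ on a non-empty open subset of $\Omega$. Then $\ga\not\equiv0$, so $M$ is compact. By \eqref{qa} and analyticity, $\q_A=\frac43|\ga|^2|K|^2\geq0$ on all of $M$, contrary to Lemma \ref{nonexact}. Hence $N-\sigma'$ is invertible on a dense set, and $E_1$ is integrable.

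The endomorphism $H_vx=(D_xv)^{E_1}$ of $E_1$ is therefore symmetric. By the Codazzi equation, $(D_xK)(y,z,v)=-K_1(H_vx,y,z)$ is symmetric in $x,y$. Where $K_1\neq0$ this says that $H_v$ commutes with all trace-free symmetric endomorphisms of $E_1$. So $H_v$ is scalar, and $(D_xy)^{E_2}=-\lb x,y\ra\eta$ for a section $\eta$ of $E_2$.

Next, the equation $(D_wK)(y,z,v)=(D_zK)(y,w,v)$ reads
\[
K_1(y,z,D_wv)=-\lb y,z\ra K_2(\eta,w,v).
\]
In $(y,z)$ the left side is trace-free and the right side is pure trace, so both vanish. Thus $E_2$ is integrable with totally geodesic leaves. If $K_2\not\equiv0$, then $\eta=0$, and $K_\ga=0$ gives $\ga=0$.

Since $\sR=S-Q$ preserves $\Lambda^2E_1$, the Codazzi equation for the leaves of $E_1$ shows that their mean curvature vector $-\eta$ is parallel. Theorem \ref{hiepko} gives the warped product, with $\eta=d\log r$. This proves (3). Now either $K_2=0$ or the splitting is parallel, so $K_1$ and $K_2$ are each Codazzi. By \eqref{warpedcodazzi}, $K_1=r^2K_\Sigma$ with $K_\Sigma$ trace-free and Codazzi.

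The curvature formulas for a warped product give
\[
\hess_Br=-rN,\qquad \kappa_\Sigma-\tfrac12|K_\Sigma|^2=r^2\sigma+|dr|^2,
\]
where $\kappa_\Sigma$ is the Gau{\ss} curvature of $\Sigma$. By the first formula the eigenvalues $\ell-\phi$ and $\ell-\phi+|\ga|^2$ of $N$ are functions on $B$. Hence so are $\phi$ and $\sigma$. In the second formula the left side is a function on $\Sigma$ and the right side a function on $B$, so both equal a constant $k$. This proves (1) and the first equation of \eqref{warp}. The second follows from $\Delta\log r=\Delta_B\log r+2|\eta|^2=|\eta|^2-\tr N$.

Finally let $\ga\equiv0$. Then $\hess_Br=(\phi-\ell)rg_B$, and differentiating $k=r^2(\ell+2\phi)+|dr|^2$ gives $d(r^3\phi)=0$. If $r$ is constant, then $\phi=\ell$ and $\sigma=\sigma'=\la$, so both factors are affine spheres with constant $\la$. Otherwise $|dr|^2=F(r)$. Because $\hess_Br$ is pure trace, the gradient of $r$ rotated through a right angle is a Killing field that commutes with the gradient. Taking this field as $\partial_t$ gives \eqref{kottler}.
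\end{proof}

Lemma \ref{local} makes no use of completeness in the exact case. It therefore gives the local classification of exact four-dimensional structures on a dense open set.

\subsection{Growth of the cubic torsion}
\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis $K\not\equiv0$. If $A\equiv0$, then $\ga\equiv0$ by Lemma \ref{nonexact}. So $M$ is an affine sphere, and Theorem \ref{calabi} gives all the conclusions, with case (1). Assume then that $n=4$ and $A\not\equiv0$.

Suppose $\det\tau\not\equiv0$. By analyticity $K_2\not\equiv0$ in every neighborhood furnished by Lemma \ref{local}. So $\ga\equiv0$ and $\phi=\ell$ on $\Omega$. Hence $\Omega$ is closed and equals $M$. By the de Rham theorem the universal cover is a product of two complete affine spheres with constant $\la$. Theorem \ref{calabi} gives $\la<0$, $\ric\leq0$, and case (2).

Suppose $\det\tau\equiv0$. Then $K_2\equiv0$ in every such neighborhood, and $E_1$ agrees on a dense set with the image of $\tau$. Therefore $E_1$ and $\eta$ are globally defined on $\Omega$, and by \eqref{warp} so is the function $u=-kr^{-2}$.

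A leaf of $E_1$ lies in a level set of $|A|$, which is closed in $M$ and contained in $\Omega$. So the leaf is complete. With the induced metric and cubic form it is an affine sphere with constant $-u$, and its cubic form is not identically zero. Theorem \ref{calabi}, applied to the leaves, gives
\begin{equation}\label{leaf}
u>0,\qquad \tfrac12|K|^2\leq u\qquad\text{on }\Omega .
\end{equation}

Next it is shown that $\Omega=M$. If $\ga\not\equiv0$, then by Lemma \ref{nonexact} the function $\ell+|\ga|^2$ is bounded below by a positive constant. By \eqref{warp} and \eqref{leaf}, $2\phi<-(\ell+|\ga|^2)$, so $\Omega$ is closed. If $\ga\equiv0$, then $r^3\phi$ is locally constant, and the same equations give
\[
\big|d\log|\phi|\big|^2=9|\eta|^2<-9(\ell+2\phi).
\]
So $\phi$ cannot tend to $0$ along a curve of finite length, and again $\Omega=M$.

By \eqref{warp},
\begin{equation}\label{lapu}
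\Delta\log u=2(u+\la+2|\ga|^2),
\end{equation}
and hence $\Delta u\geq2u^2+2\la u$ on $M$. Since $\ric\geq\la h$, Theorem \ref{cy} gives $0<u\leq\max(0,-\la)$. Thus $\la<0$, and so $\ga\equiv0$ by Lemma \ref{nonexact}. The eigenvalues of $\ric$ are $\la$ and $\la+\frac12|K|^2$. By \eqref{leaf} the latter is at most $\la+u\leq0$.

By Theorem \ref{hiepko} the universal cover is globally a warped product. By Lemma \ref{local} it falls under case (2) if $r$ is constant, and under case (3) otherwise. If $M$ is compact, then \eqref{lapu} shows that $\log u$ is superharmonic. So $u$, and with it $r$, is constant.
\end{proof}

\subsubsection{}
Conversely, the spaces in cases (1) and (2) evidently solve \eqref{introeq}. For the metric of case (3), the Ricci tensor is $\la g_B$ on $TB$ and $(\kappa_\Sigma-k+\la r^2)g_\Sigma$ on $T\Sigma$. Together with \eqref{warpedcodazzi}, this shows that it too gives a solution. If $\la<0$ and $m>0$, then $F$ has a unique positive zero $r_+$, which is simple. Taking $r\geq r_+$ and giving $t$ the period $4\pi/F'(r_+)$ makes $B$ a smooth complete plane. When $K_\Sigma=0$ these are the familiar Riemannian Kottler metrics with hyperbolic fiber.

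\section{Higher dimensions}\label{high}

\subsection{Generic cubic torsion}
\begin{lemma}\label{dense}
The generic forms are open among the trace-free cubic forms on $\rea^n$, and are dense if $n\geq5$.
\end{lemma}
\begin{proof}
The orthogonal decompositions with given dimensions $n_a=\dim E_a$ form a compact manifold of dimension $d=\sum_{a<b}n_an_b$. So the separable forms constitute a closed semialgebraic set. The forms with scalar $\tau$ constitute a proper algebraic subset.

For a fixed decomposition, the trace-free forms of shape \eqref{sep} have codimension
\[
\nu=\sum_{a<b<c}n_an_bn_c+\sum_{a\neq b}n_a\frac{(n_b-1)(n_b+2)}{2}.
\]
Let $n\geq5$ and let $t$ be the number of summands which are lines. The second sum is at least $d-\binom t2$, and exceeds it if $t\leq1$. The first sum exceeds $\binom t2$ if $2\leq t<n$ or if $t=n\geq6$. So $\nu>d$ unless $t=n=5$.

In that case $\nu=d$. The $\tau$-invariance of the summands is then a further non-trivial polynomial condition, as is shown by $x_1^3+x_2^3-3(x_1+x_2)x_3^2$, for which $\tau_{12}\neq0$. Hence the separable forms have positive codimension.
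\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
By Lemma \ref{dense}, $K$ is generic on a non-empty open set $U$. By Lemma \ref{basic} and Theorem \ref{algthm}, $A=0$ on $U$. Also $\ga=0$ on $U$, for where $\ga\neq0$ the form $K$ is separable with respect to $\rea\ga\oplus\ga^\perp$. By analyticity $A\equiv0$ and $\ga\equiv0$. So $M$ is an affine sphere by \eqref{S}. The last assertion follows from Theorem \ref{calabi}.
\end{proof}

\subsection{Examples}
The isotropy representation of $SU(3)/SO(3)$, and of $SL(3,\rea)/SO(3)$, is the space of trace-free symmetric $3\times3$ matrices $X$. The invariant polynomial $\tr X^3$ defines a parallel cubic form on each of these spaces. By irreducibility this form is trace-free, and its $\tau$ is a positive multiple of the metric.

The metric and the cubic form can be scaled independently. Thus for any $\epsilon\neq0$ and $\la<\epsilon$ there is a compact five-dimensional solution $N(\epsilon,\la)$ of \eqref{introeq} with
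\[
DK=0,\qquad\ric=\epsilon h,\qquad\tau=(\epsilon-\la)h .
\]
It is $SU(3)/SO(3)$ if $\epsilon>0$. If $\epsilon<0$ it is the quotient of $SL(3,\rea)/SO(3)$ by a torsion-free cocompact lattice in $SL(3,\rea)$.

\begin{proof}[Proof of Theorem \ref{examples}]
For (1), take the product of $N(\epsilon,\la)$ with a compact $(n-5)$-manifold whose Ricci tensor is $\la$ times its metric, and which carries the zero cubic form. Such a factor exists for every $\la$ unless $n=6$, in which case a circle serves for $\la=0$. The scalar curvature $5\epsilon+(n-5)\la$ is positive for large $\epsilon$.

For (2), let $(\Sigma,g_\Sigma,K_\Sigma)$ be an $(n-1)$-dimensional example from (1) with constant $0$. Put $h=dt^2+e^{2t}g_\Sigma$ and $K=e^{2t}K_\Sigma$ on $\rea\times\Sigma$. The metric is complete and $\ric=\ric_\Sigma-(n-1)h$. So by \eqref{warpedcodazzi} this is a solution with $\la=1-n$. The function $|K|^2=e^{-2t}|K_\Sigma|^2$ is unbounded.

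For (3), shrink the Hopf fibers of the unit three-sphere by the factor $1/\sqrt2$. The Ricci eigenvalues become $1$ along the fibers and $3$ across them. Let $\ga$ be the Hopf Killing field with $|\ga|^2=1/3$; it is not closed. The product with $N(4,3)$ satisfies \eqref{einstein} with $n=8$ and $\la=1$.

For (4), take $N(\epsilon,-2)\times N(-1,-2)$ with $\epsilon>0$. Its Ricci tensor has the eigenvalue $\epsilon$. Since $K$ is parallel, \eqref{weitz} gives $\q_\sR=0$. Let $s$ be the scalar curvature of $h$. Applying \eqref{qp} to the Schouten tensor of $h$ gives
\[
\q_\sW=-\frac{n+2}{n-2}\lb\ric,\tau\ra+\frac{2s|K|^2}{(n-1)(n-2)} .
\]
Here $n=10$. As $\epsilon\to0$, the quantities $\lb\ric,\tau\ra$, $s$, and $|K|^2$ tend to $-5$, $-5$, and $15$. So $\q_\sW$ tends to $65/12$, and \eqref{sign} holds strictly for small $\epsilon$.
\end{proof}

\end{document}
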